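\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DET}{\mathrm{DET}}
\newcommand{\RAND}{\mathrm{RAND}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\cL}{\mathcal{L}}

\title{The Approximability of Optimal Deterministic Auctions\\ with Correlated Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the revenue-maximizing deterministic auction for one item, when the valuations have an explicitly given joint distribution. We show that it is NP-hard to approximate within any factor above $e/(e+1)\approx0.731$, even for a constant number of bidders; the previous bound was above $0.98$. The constant is optimal for thick markets, where many bidders are close to the third highest. For arbitrary priors we raise the best polynomial-time guarantee from $0.622$ to $0.642$. For three bidders we give an $8/11$ approximation and prove hardness beyond $29/30$.
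\end{abstract}

\section{Introduction}

When valuations are independent, the optimal auction for a single item is deterministic and has a simple description~\cite{Mye}. Both properties can fail under correlation. Cr\'emer and McLean~\cite{CM} extract the full surplus from most correlated priors, but only by charging bidders who lose. If no bidder may ever regret taking part, two questions arise. How much of the revenue $\DET$ of the best deterministic auction can be obtained in polynomial time? And how does $\DET$ compare with the revenue $\RAND$ of the best auction that is truthful in expectation?

Ronen's lookahead auction~\cite{Ron} obtains half of the optimum. Papadimitriou and Pierrakos~\cite{PP} cast the deterministic problem as one of packing axis-parallel segments. They solved it for two bidders, and for three they gave a $2/3$ approximation and proved NP-hardness beyond $1999/2000$. Dobzinski, Fu and Kleinberg~\cite{DFK} computed $\RAND$ by linear programming, and showed that the best auction between the two highest bidders earns $\frac35\RAND$. Chen, Hu, Lu and Wang~\cite{CHLW} sharpened this to $\sqrt e/(1+\sqrt e)\approx0.622$, which is tight for that auction. On the negative side, Caragiannis, Kaklamanis and Kyropoulou~\cite{CKK} lowered the hardness factor to $63/64$ (their conference version states $57/58$), and showed that $\DET/\RAND$ can be as low as $13/14$. We know of no later improvement. Closing the gap between algorithms and hardness was posed as an open problem in both \cite{PP} and \cite{DFK}.

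In this paper we remove about three quarters of that gap. We prove that approximating $\DET$ within $e/(e+1)+\epsilon$ is NP-hard, and that $\DET/\RAND$ can be below $e/(e+1)+\epsilon$ (Theorem~\ref{thm:hard}). Our hard priors are \emph{thick}: many bidders have values close to the third highest. For all thick priors we give a matching algorithm (Theorem~\ref{thm:thick}), so in that class the answer to both questions is $e/(e+1)$. For arbitrary priors we compute a deterministic auction that earns $0.642\,\RAND$ (Theorem~\ref{thm:general}); the exact constant there remains open. For three bidders we obtain $\frac8{11}\RAND$, prove hardness beyond $29/30$, and bring $\DET/\RAND$ down to $5/6+\epsilon$ (Theorems~\ref{thm:three} and~\ref{thm:hard3}).

The obstacle to strong hardness is geometric. Offers to two bidders can conflict only if they lie in a common coordinate plane, and this severely limits the conflict graphs that an auction can have. We show that any bounded-degree graph can nevertheless be replaced by a family of axis-parallel lines in constant dimension with almost the same independence ratio. The proof combines the discrepancy bound of Babai, Nisan and Szegedy~\cite{BNS} with a polynomial approximation argument in the style of the transference principles of \cite{GT,CFZ}. Our algorithms round the optimal randomized auction. They extend the two-bidder rounding of \cite{DFK} by a prior-free rule that decides which bidder is favored.

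The closest earlier work to our hardness result is that of Dobzinski and Uziely~\cite{DU}, who show that deleting the weakest bidder can multiply the optimal revenue by about $e/(e+1)$. Their result limits lookahead auctions, but not general algorithms, since the optimal auction for their prior is simple and deterministic. We borrow their truncated equal-revenue distributions, and their idea of hiding the truncation point in the bids of weak bidders. What we add is a market in which it is hard to decide consistently which weak bidder may be served. Our algorithm for thick markets adapts the pivot auctions of \cite{DFK} and their analysis in \cite{CHLW}, avoiding the optimal $K$-bidder auction that those papers use as a subroutine.

\section{Preliminaries}

There are $n\ge3$ bidders. The prior is given as a finite list of nonnegative rational profiles $v=(v_1,\dots,v_n)$ and their probabilities. We write $v_{(k)}$ for the $k$-th highest value, and break all ties by index. Let $V_i$ be a finite set containing the possible values of bidder $i$, and let $V=\prod_iV_i$. A \emph{line} of bidder $i$ is obtained by fixing $v_{-i}$ and varying $v_i$.

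An \emph{auction} is a map $x:V\to[0,1]^n$ with $\sum_ix_i(v)\le1$ that is \emph{monotone}: $x_i$ is nondecreasing along each line of bidder $i$. On such a line, put $t_i(\theta)=\min\{t\in V_i:x_i(t,v_{-i})>\theta\}$, with $\min\emptyset=\infty$. Bidder $i$ pays
\[
p_i(v)=\int_0^{x_i(v)}t_i(\theta)\,d\theta .
\]
By the standard characterization~\cite{Mye}, the monotone maps are exactly the allocation rules of ex post incentive compatible and individually rational mechanisms, and these are the largest payments they admit. Bids outside the grid are rounded down, and nothing is sold if this is impossible. In particular, the choice of the sets $V_i$ does not affect the optimal revenue.

An auction is \emph{deterministic} if $x$ takes values in $\{0,1\}^n$. It then posts a price on each line, namely the lowest winning bid. $\DET$ and $\RAND$ are the largest expected revenues of a deterministic and of an arbitrary auction. We may set $x_i=0$ on every line of bidder $i$ that misses the support. Hence auctions have descriptions of polynomial size, and one with revenue $\RAND$ can be found by linear programming~\cite{DFK}.

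We write $\E[Z;A]$ for $\E[Z\one_A]$.

\section{Rounding a Randomized Auction}

\begin{defn}
A {\bf grading} is a map $\gamma:V\to\{0,1,2,3\}^n$ such that $\gamma_i(v)+\gamma_j(v)\le3$ for $i\ne j$, and such that along each line of bidder $i$ the grade $\gamma_i$ is nondecreasing and does not take both of the values $2$ and $3$.
\end{defn}

Given an auction $x$, a grading $\gamma$ and $\theta\in(0,\frac12)$, the \emph{rounded auction} serves bidder $i$ at $v$ if
\[
\gamma_i(v)=3,\qquad\text{or}\quad\gamma_i(v)=2\text{ and }x_i(v)>\theta,\qquad\text{or}\quad\gamma_i(v)=1\text{ and }x_i(v)>1-\theta .
\]
This rule is monotone. Two winners $i,j$ would have grades $1,1$ or $1,2$, forcing $x_i+x_j>1$. So it is a deterministic auction.

We will choose $\theta$ uniformly, and $\gamma$ at random and independently of $\theta$. Let $b_i$ be the lowest bid that earns bidder $i$ grade $3$ against $v_{-i}$. At a profile $v$ define
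\[
G=\sum_i\E[b_i;\gamma_i=3],\qquad L_i=\Pr[\gamma_i=2],\qquad H_i=\Pr[\gamma_i=1].
\]
The next lemma reduces the analysis to three inequalities that involve neither $x$ nor the prior.

\begin{lem}\label{lem:round}
Let $D:V\to[0,\infty)$ and $G'=G+D$. Suppose that at every profile and for every $i$,
\begin{align}
G'+2L_iv_i&\ge cv_i,\label{c1}\\
G'+(L_i+H_i)v_i&\ge cv_i,\label{c2}\\
2G'+2H_iv_i&\ge cv_i.\label{c3}
\end{align}
Then rounding an optimal $x$ gives expected revenue at least $c\,\RAND-\E[D(v)]$.
\end{lem}

Note that \eqref{c3} follows from \eqref{c2} when $L_i\le c/2$. We take $D=0$ except in Section~\ref{sec:thick}.

\begin{proof}
Fix $v$ and ignore bidders of value zero. Write $p_i(v)=l_i+h_i$, where $l_i=\int_0^{\min(x_i,1/2)}t_i(\theta)\,d\theta$. A winner of grade $2$ pays at least $t_i(\theta)$, and a winner of grade $1$ at least $t_i(1-\theta)$. Averaged over $\theta$, bidders of these grades pay at least $2l_i$ and $2h_i$ respectively. A bidder of grade $3$ has grade $2$ nowhere on his line, so he pays at least
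\[
\min\{b_i,t_i(1-\theta)\}\ge b_i\min\{1,t_i(1-\theta)/v_i\}.
\]
The last factor has average $1$ if $x_i\le\frac12$, and average $2(1-x_i)+2h_i/v_i$ otherwise. Let $\mu\le1$ be the least of these averages. The expected revenue at $v$, plus $D(v)$, is then at least
\begin{equation}\label{eq:rev}
\mu G'+\sum_i(2L_il_i+2H_ih_i).
\end{equation}

Put $w_i=\max\{l_i+h_i,2h_i\}/v_i$. We claim that $\sum_iw_i\le\mu$. Whenever $x_i\le\frac12$ we have $w_i\le x_i$, which settles the claim unless some bidder $k$, necessarily unique, has $x_k>\frac12$. In that case
\[
l_k\le\tfrac12t_k(\tfrac12)=(x_k-\tfrac12)t_k(\tfrac12)+(1-x_k)t_k(\tfrac12)\le h_k+(1-x_k)v_k .
\]
Thus $w_k\le1-x_k+2h_k/v_k$. The other $w_i$ sum to at most $1-x_k$, and the claim follows.

Finally, $w_iG'+2L_il_i+2H_ih_i\ge c(l_i+h_i)$. If $l_i\ge h_i$, this is $(l_i-h_i)/v_i$ times \eqref{c1} plus $2h_i/v_i$ times \eqref{c2}. Otherwise it is $2l_i/v_i$ times \eqref{c2} plus $(h_i-l_i)/v_i$ times \eqref{c3}. So \eqref{eq:rev} is at least $c\sum_ip_i(v)$, and we average over $v$.
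\end{proof}

\section{The Algorithms}

We now describe three random gradings. Whenever one bidder receives grade $3$, all others receive grade $0$.

\subsection{Three bidders}

Use one of the following rules.
\begin{itemize}
\item With probability $2/11$, the highest bidder gets grade $3$.
\item With probability $6/11$, a uniformly random bidder gets grade $2$ and the others get grade $1$.
\item With probability $3/11$, choose a uniformly random \emph{pivot} bidder and a uniform $z\in(0,1)$, and raise a flag with probability $z$. A bidder $i$ other than the pivot \emph{dominates} if $zv_i$ exceeds both other bids. A dominating bidder gets grade $3$ if the flag is raised and grade $2$ if not. If nobody dominates, the pivot gets grade $2$. When someone has grade $2$, the others get grade $1$.
\end{itemize}
The first two rules are clearly gradings. In the third, as his bid rises, the pivot moves from a grade of at most $1$ to grade $2$. Any other bidder moves from a grade of at most $1$, through grade $1$, to the grade selected by the flag. So this is a grading too.

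\begin{thm}\label{thm:three}
For three bidders, a deterministic auction with revenue at least $\frac8{11}\RAND$ can be computed in polynomial time.
\end{thm}

\begin{proof}
Let $f=v_{(2)}/v_{(1)}$. The highest bidder dominates when he is not the pivot and $z>f$; if he then has grade $3$, his $b_i$ is at least $v_{(2)}/z$. Hence
\[
G\ge\frac2{11}v_{(2)}+\frac2{11}\int_f^1z\cdot\frac{v_{(2)}}z\,dz=\frac{4-2f}{11}\,v_{(2)} .
\]
So $G/v_i\ge(4f-2f^2)/11$ for every bidder, and $G/v_i\ge(4-2f)/11$ for the lower two. The highest bidder has $L_i=(3+(1-f)^2)/11$, and the lower two have $L_i=(2+f)/11$. This gives \eqref{c1} with $c=8/11$. Grade $3$ is awarded with probability $(3-f^2)/11$, so $L_i+H_i=(8+f^2)/11$, which gives \eqref{c2}. Since $L_i\le4/11$, \eqref{c3} follows.

The rounded auction depends on $z$ and $\theta$ only through comparisons with polynomially many numbers. We try every outcome and keep the best.
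\end{proof}

\subsection{Any number of bidders}

Here we rank the bidders after multiplying their bids by independent random weights.

\paragraph{The weights.}
Let $\kappa=-\ln(0.27)/0.73=1.7936\ldots$ and $c=\kappa/(1+\kappa)=0.6420\ldots$, so that $c>0.642$. Let $\xi$ have the continuous distribution function
\[
P(y)=y\quad(0\le y\le0.27),\qquad P(y)=e^{\kappa(y-1)}\quad(0.27\le y\le1).
\]

\begin{lem}\label{lem:P}
For all $y\in[0,1]$:
\begin{enumerate}
\item[(a)] $P(y)\le y$;
\item[(b)] $c\,\E\max(\xi,y)+(1-c)(1-P(y))\ge c$;
\item[(c)] $c\,\E\xi\le1-c$;
\item[(d)] $\E(\xi-y)_+\le2\,\E[1-\xi;\xi>y]$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the convexity of $P$ on $[0.27,1]$. Since $P'\ge\kappa P$, we have $\kappa\int_y^1P\le1-P(y)$. This is (b), because $\E\max(\xi,y)=1-\int_y^1P$. For (c),
\[
\E\xi=1-0.27^2/2-0.73/\kappa<0.557<1/\kappa .
\]
For (d), let $\psi(y)$ be the right side minus the left, so that $\psi(1)=0$ and $-\psi'(y)=2(1-y)P'(y)-1+P(y)$. On $[0,0.27]$ this equals $1-y>0$, so it suffices to treat $y\ge0.27$. There, with $u=\kappa(1-y)$, we have $\kappa\psi=3-u-(3+2u)e^{-u}$. The derivative in $u$ is $(1+2u)e^{-u}-1$, which is first positive and then negative. So the minimum is at an endpoint, and the endpoint values of $\kappa\psi$ are $0$ and $0.17\ldots$.
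\end{proof}

By (c), $2c\,\E[1-\xi]\ge2(2c-1)$. We can therefore fix $\xi^*\in[0,1]$ with
\[
2c\,\E[1-\xi;\xi>\xi^*]=2c-1 .
\]

\paragraph{The grading.}
Independently for each bidder, draw $\xi_i$ from $P$ and \emph{flag} him with probability $\xi_i$. His \emph{score} is $\xi_iv_i$, and the bidder with the highest score is the \emph{leader}.
\begin{itemize}
\item With probability $1-c$, one of the two highest scorers gets grade $2$; a fair coin decides whether it is the one with the lower or the higher index. Everyone else gets grade $1$.
\item With probability $c$, a flagged leader gets grade $3$. An unflagged leader gets grade $2$ if his weight exceeds $\xi^*$ and grade $1$ otherwise, and the others then get grade $1$.
\end{itemize}
The order of the other bidders' scores is constant along a line, so both rules are gradings.

\begin{lem}\label{lem:general}
This random grading satisfies \eqref{c1}--\eqref{c3}.
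\end{lem}

\begin{proof}
Fix $v$ and $i$, scale so that $v_i=1$, and write $\xi=\xi_i$. Condition on the weights of the other bidders, but not on their flags. Let $s\ge y$ be the two highest of their scores, each truncated at $1$. A leader $j$ is flagged with probability $\xi_j$, and $\xi_jb_j$ is then at least the second highest score. Therefore
\begin{align*}
G&\ge c\,\E\,\mathrm{median}(\xi,s,y)=c\,\E\max(\xi,y)-c\,\E(\xi-s)_+,\\
2L_i&=(1-c)(1-P(y))+2c\,\E[1-\xi;\xi>\max(s,\xi^*)].
\end{align*}
If $s\ge\xi^*$, then \eqref{c1} follows from (b) and (d). If $s<\xi^*$, then $G\ge cy$ and $2L_i=c-(1-c)P(y)$, so \eqref{c1} follows from (a).

The leader's weight is $\xi$ if $\xi>s$, and is at most $1$ otherwise. Using (c),
\[
L_i+H_i\ge1-c\,\E\xi-c\,\E[1-\xi;\xi\le s]\ge c-c\,\E[1-\xi;\xi\le s].
\]
By (a),
\[
\E[1-\xi;\xi\le s]=(1-s)P(s)+\int_0^sP\le s-\frac{s^2}2\le s-\int_0^sP=\E\min(\xi,s)\le\frac Gc .
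\]
This proves \eqref{c2}. The choice of $\xi^*$ ensures $2L_i\le c$, so \eqref{c3} holds as well.
\end{proof}

\begin{thm}\label{thm:general}
For any number of bidders, a deterministic auction with revenue at least $0.642\,\RAND$ can be computed in polynomial time.
\end{thm}

\begin{proof}
It remains to remove the randomness. Round each weight up to a multiple of a small constant $\delta$, where $1/\delta$ is an integer, and use the rounded weight for both the score and the flag. Replace the law of the rounded weight, and the probabilities of the two rules, by rational ones within total variation distance $\delta$. The proof of Lemma~\ref{lem:general} allows arbitrary weights in $(0,1]$ for the other bidders. Since $P$ has bounded density, each expectation over $\xi$ in that proof changes by $O(\delta)$, ties included. So \eqref{c1}--\eqref{c3} hold with the constant $c-O(\delta)\ge0.642$.

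Enumerate the rule, the fair coin and the polynomially many relevant values of $\theta$. The price on a line of bidder $i$ then depends only on his own weight and flag, and on the identities, weights and flags of the two highest other scorers. The law of these data can be computed in polynomial time, even after some bidders' draws have been fixed. So we can fix the draws one bidder at a time by the method of conditional expectations.
\end{proof}

\subsection{Thick markets}\label{sec:thick}

\begin{defn}
Let $0<\epsilon\le\frac12$ and $K=\lceil1/\epsilon\rceil$. A prior is {\bf $\epsilon$-thick} if $n>K$ and $\E[v_{(3)}-v_{(K+1)}]\le\epsilon\,\E v_{(2)}$.
\end{defn}

Fix any $K$ with $2\le K<n$, and put $\Lambda=1-1/K$, $c=1/(1+e^{-\Lambda})$ and $z_0=1-e^{-\Lambda}$. Order the bidders uniformly at random. Draw $z$ with density $1/(\Lambda(1-z))$ on $(0,z_0)$, and raise a flag with probability $z$.

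The \emph{pivot} is the first, in the random order, of the $K$ highest bidders. The \emph{challenger} is the highest bidder other than the pivot. The \emph{pair grading} gives grades $2$ and $1$ to the two highest bidders, with a fair coin deciding whether the lower index gets the $2$, and gives grade $0$ to the rest.
\begin{itemize}
\item With probability $1-c$, use the pair grading.
\item With probability $c$, test whether $z$ times the challenger's bid is at least $v_{(K+1)}$. If not, the pivot gets grade $3$. If so, the challenger gets grade $3$ when the flag is raised, and we use the pair grading when it is not.
\end{itemize}
To see that the second rule is a grading, raise the bid of bidder $i$. His grade is $0$ until he enters the top $K$, after which the pivot and $v_{(K+1)}$ stay fixed. If he is the pivot, so does the outcome of the test. If he is not, his grade is $0$ while the test fails, and the test can only change from failing to passing. In both cases his grade is first $0$ and then constant.

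\begin{thm}\label{thm:thick}
For every prior and every $2\le K<n$, one can compute in polynomial time a deterministic auction with revenue at least
\[
\frac{e^{1-1/K}}{1+e^{1-1/K}}\Big(\RAND-\E[v_{(3)}-v_{(K+1)}]\Big).
\]
For $\epsilon$-thick priors this gives revenue at least $\big(\frac e{e+1}-\epsilon\big)\RAND$.
\end{thm}

\begin{proof}
A pivot of grade $3$ has $b_i\ge v_{(K+1)}$, and a challenger of grade $3$ has $b_i\ge v_{(K+1)}/z$. Hence $G\ge c\,v_{(K+1)}$. Take $D=c(v_{(3)}-v_{(K+1)})$. Then $G'\ge c\,v_{(3)}$, which gives \eqref{c1}--\eqref{c3} for all but the two highest bidders.

For those two, $L_i=H_i=\rho/2$, where $\rho$ is the probability that the pair grading is used. Let $f=v_{(K+1)}/v_{(1)}$, so that $G\ge cfv_i$. The highest bidder is the challenger with probability $\Lambda$. Therefore
\[
\rho\ge1-c+c\Lambda\int_{\min(f,z_0)}^{z_0}\frac{1-z}{\Lambda(1-z)}\,dz\ge1-c+c(z_0-f)=c-cf,
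\]
and \eqref{c1}--\eqref{c3} hold again.

To derandomize, enumerate everything except the order. Then fix the order one position at a time by conditional expectations. This is possible because the price on a line depends on the order only through the first of $K$ given bidders. The last claim holds because $\E v_{(2)}\le\RAND$ and $\frac e{e+1}-\frac1{4K}\le c<\frac34$.
\end{proof}

\section{NP-hardness: Many Bidders}

\paragraph{General plan.}
We first show that packing axis-parallel lines is hard to approximate within any constant factor. We then describe a market with one strong bidder, in which revenue grows by a factor of about $1+1/e$ if an extra weak bidder can take the item whenever the strong one declines. Finally we arrange that finding such a bidder amounts to packing lines.

Write $\ind(\Gamma)$ for the independence number of a graph $\Gamma$ divided by its number of vertices. We start from the following known fact.

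\begin{lem}\label{lem:pcp}
For every $\rho>0$ there are $\Delta$ and $\alpha>0$ such that, for graphs of maximum degree at most $\Delta$, it is NP-hard to distinguish $\ind(\Gamma)\ge\alpha$ from $\ind(\Gamma)\le\rho\alpha$.
\end{lem}

\begin{proof}
The PCP theorem and parallel repetition, applied to bounded-occurrence 3SAT~\cite{ALMSS,Raz,Fei}, show that it is NP-hard to distinguish value $1$ from value at most $\rho$ in projection games of bounded degree over a fixed alphabet $\Sigma$. As in \cite{FGLSS}, create a vertex for each constraint and each of its $|\Sigma|$ satisfying assignments, and join inconsistent vertices. The degree is bounded, and $\ind(\Gamma)$ is the value of the game divided by $|\Sigma|$.
\end{proof}

\subsection{From graphs to lines}

\begin{lem}\label{lem:lift}
Fix $\Delta$, $\eta>0$ and $r\ge\max(\Delta^2+1,4)$. Given a graph $\Gamma$ of maximum degree at most $\Delta$, one can construct in polynomial time a finite set $Y$, a family $\cL$ of axis-parallel lines in $Y^r$, and a map from $\cL$ onto the vertices of $\Gamma$ with fibers of equal size, such that:
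\begin{enumerate}
\item[(a)] distinct lines that meet are mapped to adjacent vertices;
\item[(b)] every set of pairwise disjoint lines in $\cL$ has size at most $(\ind(\Gamma)+\eta)|\cL|$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The lines.} Let $\Gamma$ have $N$ vertices. Color them with colors in $[r]$ so that vertices at distance $1$ or $2$ differ. The edges between any two colors then form a matching. Let $p>\max(N,r^2)$ be a prime of size $O(N)$. For each pair $J$ of colors, give each vertex $u$ with $\col(u)\in J$ a \emph{port} $a_J(u)\in\F_p$, so that two such vertices have the same port exactly when they are adjacent.

Let $Y=\F_p^{\binom r2}\times\F_p^R$, where $R$ is a constant chosen below. Write the coordinates of $y\in Y^r$ as $y_l=(s_l,w_l)$, and define
\[
g_J(y)=\sum_{l\notin J}s_{l,J}+\sum_{k=1}^R\prod_{l\notin J}w_{l,k}.
\]
This function ignores the two coordinates in $J$. The fiber of a vertex $u$ of color $i$ consists of the lines in direction $i$ on which $g_J=a_J(u)$ for all $J\ni i$. For uniform $y$ these $r-1$ values $g_J$ are independent and uniform. So the fibers, which are disjoint, all have size $(|Y|/p)^{r-1}$. If lines in directions $i\ne j$ meet at $y$, their vertices share the port $g_{\{i,j\}}(y)$. This proves (a).

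\emph{The hybrids.} A \emph{strategy} consists of functions $o_J(y,a)\in J$, for $y\in Y^r$ and $a\in\F_p$, where $o_J$ ignores the coordinates in $J$. For a set $A$ of pairs, let $\nu_J(y,a)$ be $p\cdot\one[g_J(y)=a]$ if $J\in A$, and $1$ otherwise. Define
\[
\Val_A=\max_o\sum_u\E_y\prod_{J\ni\col(u)}\nu_J(y,a_J(u))\,\one[o_J(y,a_J(u))=\col(u)].
\]
Let $\mathcal I\subseteq\cL$ be pairwise disjoint. In each plane spanned by the directions in $J$, all lines of $\mathcal I$ have the same direction. Letting $o_J$ be that direction shows that $\Val_A\ge N|\mathcal I|/|\cL|$ when $A$ contains all pairs. When $A=\emptyset$, the vertices with product $1$ form an independent set for each $y$, so $\Val_\emptyset\le N\,\ind(\Gamma)$. It therefore suffices to prove, with $\eta'=\eta/\binom r2$, that
\begin{equation}\label{eq:hybrid}
\Val_A\le\Val_{A\setminus\{J\}}+\eta'N\qquad\text{for }J=\{i,j\}\in A .
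\end{equation}

Fix an optimal strategy for $A$, except for $o_J$. Write $z=(y_l)_{l\notin J}$. For a vertex $u$ of color $i$, let $F_u(z)$ be the average over $y_j$ of the product of its factors indexed by the pairs $\{i,l\}$, $l\notin J$. Define $F_u$ symmetrically for color $j$. For fixed $z$ and uniform $y_j$, the values $g_{\{i,l\}}$ are independent and uniform, because of the terms $s_{j,\{i,l\}}$. Hence $0\le F_u\le1$.

Consider one of the at most $N$ ports $a$ used for $J$. Let $F$ and $F'$ be the functions of the vertices of colors $i$ and $j$ with this port, taking $0$ for a missing vertex. With the best choice of $o_J(\cdot,a)$, these vertices contribute $\E_z[\nu\max(F,F')]$, where $\nu=\nu_J(z,a)$. Once $J$ is removed from $A$, they contribute $\E_z\max(F,F')$. So \eqref{eq:hybrid} follows from
\begin{equation}\label{eq:disc}
\big|\E_z[(\nu-1)\max(F,F')]\big|\le\eta' .
\end{equation}

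\emph{The estimate.} Fix a polynomial $\Phi$ within $\eta'/4$ of $\max$ on $[0,1]^2$, and let $k_0$ be its degree. Since $\E|\nu-1|\le2$, replacing $\max$ by $\Phi$ costs at most $\eta'/2$. Expand a monomial in $F$ and $F'$ using independent copies of $y_j$ and $y_i$. It becomes an average of products $\prod_{l\notin J}h_l(z)$, in which $h_l$ ignores $y_l$ and $0\le h_l\le p^{k_0}$. Also $\nu-1=\sum_\chi\chi(g_J-a)$, summed over the nontrivial additive characters of $\F_p$.

Put $q=r-2\ge2$. As in \cite{BNS}, one application of the Cauchy--Schwarz inequality for each of the $q$ coordinates of $z$ eliminates the functions $h_l$ and gives
\[
\Big|p^{-qk_0}\,\E_z\,\chi(g_J)\prod_lh_l\Big|^{2^q}
\le\E_{z^0,z^1}\,\chi\Big(\sum_{\omega\in\{0,1\}^q}(-1)^{|\omega|}g_J(z^\omega)\Big)
=\E\,\chi\Big(\sum_{k=1}^R\prod_{l\notin J}(w^0_{l,k}-w^1_{l,k})\Big).
\]
Here $z^0,z^1$ are independent and uniform, and $z^\omega$ takes its $l$-th coordinate from $z^{\omega_l}$. The right side is the $R$-th power of the probability that a product of $q-1$ uniform elements of $\F_p$ vanishes. It is thus at most $(q/p)^R\le p^{-R/2}$.

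Take $R=2^{q+1}(qk_0+2)$. The correlation of $\nu-1$ with each monomial is then at most $p\cdot p^{qk_0}\cdot p^{-R/2^{q+1}}=1/p$. This proves \eqref{eq:disc}, provided we also choose $p$ larger than $2/\eta'$ times the sum of the absolute values of the coefficients of $\Phi$. As $r$ and $R$ are constants, $|Y|^r$ is polynomial in $N$.
\end{proof}

\subsection{The strong bidder}

The following distributions are essentially those of \cite{DU}. Fix a small rational $\delta>0$. Choose rationals $0<u_1<\dots<u_M<1$ such that both $u_1$ and
\[
\lambda=u_1\sum_{a=2}^M\frac{u_a-u_{a-1}}{u_a}
\]
are within $\delta$ of $1/e$. This is possible because $\int_{1/e}^1du/u=1$. Put $m_a=1/(1-u_a)$. Let $X$ and $T$ take values in $\{m_1,\dots,m_M\}$, with
\[
\Pr[X\ge m_a]=m_1/m_a,\qquad\Pr[T\ge m_a]=u_1/u_a .
\]
Given a \emph{signal} $T$, the strong bidder has value $\min(X,T)$, where $X$ is independent of everything else. Every price $m_a\le T$ earns $m_1$ from him. The price $T$ leaves the item unsold with probability $1-m_1/T$, and
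\[
\E[1-m_1/T]=\sum_{a=2}^M\frac{u_1}{u_a}\,m_1(u_a-u_{a-1})=m_1\lambda .
\]
We now encode the signal in the bids of $k$ \emph{witnesses}, in such a way that selling to them gains almost nothing.

\begin{lem}\label{lem:table}
For every $k\ge1$ there are an integer $d$ and a table $\tau:[d]^k\to\{m_1,\dots,m_M\}$ with the following properties. Let the witnesses bid a uniform $w\in[d]^k$, and let the signal be $\tau(w)$. Then:
\begin{enumerate}
\item[(a)] $\E_w[1-m_1/\tau(w)]\ge m_1\lambda-\delta$;
\item[(b)] every deterministic auction on $\{m_1,\dots,m_M\}\times[d]^k$ satisfies
\[
\E[\text{payment of the strong bidder}]+\Pr[\text{a witness wins}]\le m_1+\delta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Given a deterministic auction, let $a(w)$ be the least $a\in[M+1]$ such that no witness wins at $(m_b,w)$ for any $b\ge a$. Put $m_{M+1}=\infty$ and $u_{M+1}=1$. Fix $w$ and write $a=a(w)$. By monotonicity the strong bidder's price is at least $m_a$. If $\tau(w)<m_a$, he pays nothing. Otherwise he pays at most $m_1$ in expectation, and a witness wins with probability at most $1-m_1/m_a$. The left side of (b) is therefore at most
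\[
\E_w\Psi(a(w),\tau(w)),\qquad\text{where}\quad\Psi(a,T)=1+m_1u_a\one[T\ge m_a].
\]
For every $a$ we have $\E_T\Psi(a,T)\le1+m_1u_1=m_1$.

Fill the table with independent copies of $T$. For a fixed function $a(\cdot)$, Hoeffding's inequality shows that the average of $\Psi$ exceeds $m_1+\delta$ with probability at most $\exp(-2\delta^2d^k/m_1^2)$. The function $a(\cdot)$ is determined by the prices on the witnesses' lines, so there are at most $(d+1)^{Mkd^{k-1}}=\exp(o(d^k))$ such functions. Thus (b) holds with probability tending to $1$ as $d\to\infty$. So does (a), by the law of large numbers.
\end{proof}

\subsection{The construction}

Let $\cL$ be a family of axis-parallel lines in $Y^r$, and identify $Y$ with $\{1,\dots,|Y|\}$. The \emph{foot} of a line is the point obtained by writing $0$ in its varying coordinate. Its \emph{ray} is the line together with its foot. A foot lies on no ray but its own.

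The market has the strong bidder and $B$ blocks of $r$ weak bidders each. Apply Lemma~\ref{lem:table} with $k=B(r-1)$. The bid of a weak bidder consists of a \emph{coarse} part in $\{0,\dots,|Y|\}$ and a \emph{fine} part in $[d]$. We order these pairs lexicographically and identify them with increasing, equally spaced values in $[1,1+\delta]$. The $r$ coarse parts of a block form its \emph{position}.

The prior is as follows. Draw $\ell_1,\dots,\ell_B\in\cL$ and all the fine parts independently and uniformly. The position of block $s$ is the foot of $\ell_s$. In each block, call the bidder with coarse part $0$ \emph{free}. The other $k$ weak bidders are the witnesses, and the signal is $\tau$ applied to their fine parts, listed in order of index.

\begin{lem}\label{lem:complete}
Let $\zeta:\cL\to[0,1]$ have average at least $\alpha$, and suppose that the lines through any point have total weight at most $1$. Then some auction has revenue at least
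\[
m_1+\big(1-(1-\alpha)^B\big)(m_1\lambda-\delta).
\]
It is deterministic if $\zeta$ takes values in $\{0,1\}$.
\end{lem}

\begin{proof}
If every block is at a foot, offer the strong bidder the item at a price equal to the signal. Otherwise make him no offer.

Now consider bidder $i$ of block $s$. Suppose that every other block $s'$ is at the foot of a line $\ell_{s'}\in\cL$, and that block $s$ is on the ray of a line $\ell_s\in\cL$ in direction $i$. Compute the signal as if block $s$ were at the foot of $\ell_s$. If the strong bid is below this signal, serve bidder $i$ with probability
\[
\zeta(\ell_s)\prod_{s'<s}(1-\zeta(\ell_{s'})).
\]
In all other cases do not serve him. This probability does not depend on his own bid, so the rule is monotone and he pays at least $1$ per unit of probability.

We check feasibility on the whole grid. If all blocks are at feet, the only weak bidders served are free ones, and only when the strong bidder declines. Their probabilities then sum to $1-\prod_s(1-\zeta(\ell_s))$. If exactly one block is not at a foot, only its members are served, and their probabilities sum to at most $1$ by hypothesis. Otherwise nobody is served. The signal is independent of $\ell_1,\dots,\ell_B$, so the revenue bound follows from Lemma~\ref{lem:table}(a).
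\end{proof}

\begin{lem}\label{lem:sound}
If every set of pairwise disjoint lines in $\cL$ has size at most $\beta|\cL|$, then $\DET\le m_1+2\delta+2MB\beta$.
\end{lem}

\begin{proof}
Take a deterministic auction, and condition on $\ell_1,\dots,\ell_B$ and on the fine parts of the free bidders. What remains is an auction as in Lemma~\ref{lem:table}(b), in which a winning witness pays at most $1+\delta$. So the strong bidder and the witnesses together pay at most $m_1+2\delta$.

Next fix a block $s$, the positions of the other blocks, all the fine parts, and one of the $M$ strong bids. Call $\ell\in\cL$ \emph{good} if the free bidder of block $s$ wins when that block is at the foot of $\ell$. Suppose that good lines in directions $i\ne j$ meet at $y$. Position $y$ is reached from the first foot by raising the bid of $i$, and from the second by raising the bid of $j$. Both bidders would win there, which is impossible. So at most $\beta|\cL|$ lines are good.

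A union bound over the strong bids and the blocks shows that a free bidder wins with probability at most $MB\beta$. He pays at most $1+\delta\le2$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:hard}
For every $0<\epsilon<\frac14$ there is an $n$ such that it is NP-hard to approximate $\DET$ within $\frac e{e+1}+\epsilon$ for $n$ bidders. There are also priors with $\DET\le\big(\frac e{e+1}+\epsilon\big)\RAND$. Both statements hold for $\epsilon$-thick priors.
\end{thm}

\begin{proof}
Choose a small $\delta\le\epsilon$; this fixes $M$. Put $\rho=\delta/(4M(1+\ln\frac1\delta))$, and take $\Delta$ and $\alpha$ from Lemma~\ref{lem:pcp}. Apply Lemma~\ref{lem:lift} with $\eta=\rho\alpha$ and $r>1/\epsilon+1$, and use $B=\lceil\alpha^{-1}\ln\frac1\delta\rceil$ blocks. The number of bidders $1+Br$ and the table $\tau$ do not depend on $\Gamma$. The support has at most $Md^{Br}|\cL|^B$ points, so the reduction takes polynomial time. All weak values lie in $[1,1+\delta]$, so the prior is $\epsilon$-thick.

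If $\ind(\Gamma)\ge\alpha$, let $\zeta$ indicate the lines that are mapped to a maximum independent set. Lemmas~\ref{lem:lift}(a) and~\ref{lem:complete} give
\[
\DET\ge m_1+(1-\delta)(m_1\lambda-\delta).
\]
If $\ind(\Gamma)\le\rho\alpha$, Lemmas~\ref{lem:lift}(b) and~\ref{lem:sound}, with $\beta=2\rho\alpha$, give
\[
\DET\le m_1+3\delta .
\]
As $\delta\to0$, the second bound divided by the first tends to $1/(1+1/e)=e/(e+1)$.

For the second statement take $\alpha=\frac12$, and let $\Gamma$ be a triangle-free graph with $\ind(\Gamma)\le\rho/2$; such graphs exist~\cite{Erd}. Let $\Delta$ be its maximum degree. By Lemma~\ref{lem:lift}(a), no three lines share a point. So Lemma~\ref{lem:complete} applies with $\zeta=\frac12$, and the first bound holds for $\RAND$ while the second holds for $\DET$.
\end{proof}

\section{NP-hardness: Three Bidders}

With three bidders we let variables stand for planes. A variable records which of the two bidders who can move within its plane is allowed to win there.

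\begin{defn}
A {\bf plane system} has variables of types $1$, $2$ and $3$; a variable of type $k$ takes values in $\{1,2,3\}\setminus\{k\}$. A constraint consists of one variable of each type and an \emph{excluded} index. It is satisfied if, for some index $i$ that is not excluded, its two variables of types other than $i$ both equal $i$. Any two constraints share at most one variable. A \emph{triangle} is a triple of variables whose three pairs lie in three different constraints.
\end{defn}

The exclusions will be enforced by rare high values, which play the role of the scaffolding points of \cite{PP}.

\begin{lem}\label{lem:plane}
Fix an integer $Q\ge2$. Given a plane system whose maximum satisfiable fraction of constraints is $\sigma$, one can construct in polynomial time a three-bidder prior with $|\DET-(1+\sigma)|=O(1/Q)$. If the system has no triangle, then $\RAND\ge2-1/Q$.
\end{lem}

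\begin{proof}
For each variable of type $i$ and each \emph{level} $u\in[Q]$, give bidder $i$ a distinct value in $[1,1+1/Q]$, with higher levels receiving higher values. Draw a constraint and levels $u_1,u_2,u_3$ uniformly. They determine an \emph{ordinary} profile. With probability $1/Q$, replace the excluded bidder's value by $Q$.

\emph{Lower bounds.} Fix an optimal assignment. Consider a line of bidder $i$ whose two fixed values belong to variables of a common constraint; this constraint is unique. If it excludes $i$, post the price $Q$. If it does not, and both variables equal $i$, serve $i$ along the whole line. Make no other offers. When one bidder bids $Q$, no other bidder is served. When nobody does, two winners $i,j$ would force the third bidder's variable to equal both $i$ and $j$. So this is an auction, and it earns at least $1+(1-1/Q)\sigma$.

If there is no triangle, ignore the assignment and serve $i$ with probability $\frac12$ along every such line whose constraint does not exclude him. Three of these lines through one point would come either from a triangle, or from a single constraint that excludes nobody. So this rule is feasible, and it earns at least $2-1/Q$.

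\emph{Upper bound.} Take a deterministic auction. Whatever his price, the excluded bidder pays at most $1+1/Q$ in expectation. It remains to show that a non-excluded bidder wins the ordinary profile with probability at most $\sigma+6/Q$.

For a triple $u$ of levels, the \emph{cell} of a variable of type $3$ is the set of profiles with levels $u$ in which bidder $3$'s value belongs to that variable. The cell is \emph{contested} if bidders $1$ and $2$ each win somewhere in it. Suppose that cells $u$ and $u'$ of one variable are both contested, with $u_1<u_1'$, $u_2>u_2'$ and $u_3=u_3'$. Let bidder $1$ win at $(v_1,v_2,v_3)$ in the first, and bidder $2$ at $(v_1',v_2',v_3)$ in the second. Then both win at $(v_1',v_2,v_3)$, a contradiction. So at most one cell is contested for each value of $(u_1+u_2,u_3)$, and a random cell is contested with probability at most $2/Q$. The same holds for the other two types.

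For each $u$, assign to every variable an admissible index of a bidder who wins in its cell, or an arbitrary admissible index if there is none. If a non-excluded bidder wins a constraint's ordinary profile, and none of its three cells is contested, then this assignment satisfies the constraint. Averaging over $u$ gives the bound.
\end{proof}

Like the conference version of \cite{CKK}, we reduce from linear equations. H\aa stad~\cite{Has} showed that, for systems of equations modulo $2$ with exactly three variables each and for every $\delta>0$, it is NP-hard to distinguish a maximum satisfiable fraction of at least $1-\delta$ from one of at most $\frac12+\delta$.

\begin{thm}\label{thm:hard3}
For three bidders and every $\epsilon>0$, it is NP-hard to approximate $\DET$ within $\frac{29}{30}+\epsilon$, and there is a prior with $\DET\le(\frac56+\epsilon)\RAND$.
\end{thm}

\begin{proof}
Give the variables of the equations type $1$, reading their values $2$ and $3$ modulo $2$. For an equation in $x_1,x_2,x_3$ and each of its four solutions $\omega\in\{2,3\}^3$, add new variables $a_\omega$ of type $2$ and $b_\omega$ of type $3$. Add eight constraints:
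\begin{itemize}
\item for each $\omega$, the constraint $(x_1,a_\omega,b_\omega)$, excluding $\omega_1$;
\item for $s\in\{2,3\}$ and each $\omega$ with $\omega_s=2$, the constraint $(x_s,a_\omega,b_{\omega'})$, excluding $1$, where $\omega'$ is $\omega$ with coordinates $1$ and $s$ flipped.
\end{itemize}
No two constraints share two variables. Each constraint can be satisfied in two mutually exclusive ways. These sixteen events consist of the following four for each $\omega$: the event $a_\omega=b_\omega=1$ and, for $s=1,2,3$, the event
\[
x_s=a_\omega=3\quad\text{if }\omega_s=2,\qquad\qquad x_s=b_\omega=2\quad\text{if }\omega_s=3 .
\]
Given $x$, the best choice of $a_\omega$ and $b_\omega$ realizes $\max\{1,h\}$ of the four, where $h$ is the Hamming distance from $x$ to $\omega$. The four distances are $0,2,2,2$ if $x$ solves the equation, and $1,1,1,3$ otherwise. So the best number of satisfied constraints is $7$ in the first case and $6$ in the second. It is therefore NP-hard to distinguish $\sigma\ge\frac78-\delta$ from $\sigma\le\frac{13}{16}+\delta$. The first statement follows from Lemma~\ref{lem:plane}, since $(1+\frac{13}{16})/(1+\frac78)=\frac{29}{30}$.

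For the second, take $N$ variables of each type and $CN$ independent uniformly random constraints. Under a fixed assignment, each triple of variables has at most one index $i$ that could satisfy it, and that index is excluded with probability $\frac13$. By Hoeffding's inequality and a union bound over the $2^{3N}$ assignments, $\sigma\le\frac23+\delta$ with high probability if $C$ is a large enough constant. The expected number of triangles, and of pairs of constraints sharing two variables, stays bounded as $N\to\infty$. Deleting $o(N)$ constraints thus leaves a plane system without triangles and with $\sigma\le\frac23+2\delta$. Lemma~\ref{lem:plane} now gives $\DET/\RAND\le\frac56+O(\delta+1/Q)$.
\end{proof}

\section{Discussion and Open Problems}

Theorems~\ref{thm:thick} and~\ref{thm:hard} determine, in the limit of thick markets, both the approximability of the optimal deterministic auction and the worst ratio $\DET/\RAND$. We have not determined either quantity for arbitrary priors. Both lie between $0.642$ and $e/(e+1)$, the first assuming $\mathrm P\ne\mathrm{NP}$. Theorem~\ref{thm:thick} shows where a harder prior would have to be sought: the values must drop noticeably soon after the third highest. A better algorithm, on the other hand, needs only a better efficiently computable grading, which is a question with no prior in it.

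For three bidders the approximability lies between $8/11$ and $29/30$, and the worst ratio between $8/11$ and $5/6$. Plane systems resemble cut problems, so semidefinite programming may separate these two quantities. Finally, our algorithms read the whole prior, whereas lookahead auctions need only oracle access to it. It would be interesting to beat $\sqrt e/(1+\sqrt e)$ with a polynomial-time deterministic auction in that model.

\end{document}
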